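\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title{Best log-polynomial majorants by a direct argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso-Guti\'errez, Gonz\'alez Merino and Villa \cite{AGV} proved that an
integrable log-concave function with maximum at the origin has a majorant of
least integral of the form $t\exp(-g^{1/d})$, where $g$ is a homogeneous
polynomial of even degree $d$. Under a decay condition, they also obtained a
unique best majorant of the form $t\exp(-g)$.

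We derive both theorems from one short compactness argument. It uses no
earlier theorem of L\"owner type, and it determines exactly which functions,
log-concave or not, have a best majorant. We also prove the characterization
by contact points, which in general requires contact at infinity to be taken
into account.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{La}, Lasserre found a polynomial counterpart of the L\"owner
ellipsoid. Fix an even integer $d\ge2$, and let $\HH_d(\R^n)$ be the space of
$d$-homogeneous polynomials on $\R^n$, whose dimension is
$h_d(n)=\binom{n+d-1}{d}$. Write
$$
G_1(g)=\{x\in\R^n:g(x)\le1\},\qquad
\F_d(\R^n)=\{g\in\HH_d(\R^n):|G_1(g)|<+\infty\},
$$
where $|\cdot|$ stands for the volume of a set, and also for the Euclidean norm
of a vector. Lasserre's theorem says that, among the sets $G_1(g)$ containing a
given compact set with non-empty interior, exactly one has least volume.

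The ellipsoids of John and L\"owner also have versions for log-concave
functions, see \cite{AGJV}, \cite{LSW}, \cite{IT}, \cite{IN}.
Alonso-Guti\'errez, Gonz\'alez Merino and Villa \cite{AGV} joined the two
directions by posing the following problems for a function $f:\R^n\to[0,1]$
with $f(0)=1$.

\begin{problem}\label{p1}
Find $t\ge1$ and a non-negative $g\in\HH_d(\R^n)$ with $f\le te^{-g^{1/d}}$ for
which $\int_{\R^n}te^{-g(x)^{1/d}}dx$ is least.
\end{problem}

\begin{problem}\label{p2}
Find $t\ge1$ and $g\in\HH_d(\R^n)$ with $f\le te^{-g}$ for which
$\int_{\R^n}te^{-g(x)}dx$ is least.
\end{problem}

A pair satisfying the constraints is called \emph{feasible}. A \emph{solution}
is a feasible pair whose integral is finite and least. The main results of
\cite{AGV} are the next two theorems (we follow the statements and numbering of
the arXiv version throughout).

\begin{thm}[{\cite[Theorem 1.1]{AGV}}]\label{thm:1}
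Let $f:\R^n\to[0,1]$ be log-concave, with $f(0)=1$ and $0<\int f<+\infty$. Then
Problem \ref{p1} has a solution $(t_1,g_1)\in[1,+\infty)\times\F_d(\R^n)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{AGV}}]\label{thm:2}
Let $f:\R^n\to[0,1]$ be log-concave, with $f(0)=1$ and $\int f>0$. If the set
$$
\widehat H_1(f)=\bigcup_{\lambda\in(0,1)}(\log(1/\lambda))^{-1/d}
\{x\in\R^n:f(x)\ge\lambda\}
$$
is bounded, then Problem \ref{p2} has exactly one solution
$(t_2,g_2)\in[1,+\infty)\times\F_d(\R^n)$.
\end{thm}

The condition $\int f>0$ is implicit in \cite{AGV}, where it is assumed in the
proof of Lemma 3.4. Neither problem has a solution without it, as we check in
Section \ref{sec:logconcave}.

The proofs in \cite{AGV} fix $t$, apply Lasserre's theorem to an auxiliary set
depending on $t$, and study the optimal volume as a function of $t$. They use
the functional L\"owner ellipsoid to bound the auxiliary sets, and a convexity
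inequality to get continuity for $t>1$. Continuity at $t=1$ takes Lasserre's
contact conditions and the inversion of a moment map.

All these steps can be omitted by minimizing over $t$ and $g$ at once. Since
$f\le1$, a majorant of $f$ remains a majorant when it is raised to a power
$\theta\in(0,1)$. This confines $t$ to a bounded interval, and then the feasible
pairs form a compact set, provided that those with infinite integral are kept
in it. Log-concavity plays no role, and the outcome is an exact criterion. Let
$S_f=\{x\in\R^n:f(x)>0\}$.

\begin{thm}\label{thm:general}
Let $f:\R^n\to[0,1]$ be any function with $f(0)=1$. Each of Problems \ref{p1}
and \ref{p2} has a solution if and only if
\begin{enumerate}[(a)]
\item it has a feasible pair with finite integral, and
\item no non-zero non-negative $h\in\HH_d(\R^n)$ vanishes on all of $S_f$.
\end{enumerate}
Every solution $(t,g)$ has $g\in\F_d(\R^n)$, with $t\le e^n$ in Problem
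\ref{p1} and $t\le e^{n/d}$ in Problem \ref{p2}. Problem \ref{p2} has at most
one solution.
\end{thm}

The ingredients have precedents. Lasserre \cite[Section 2]{La} applies Fatou's
lemma and the strict convexity of the exponential to $\int e^{-g}$. Taking
powers is the functional form of the inclusions in
\cite[Lemmas 3.3 and 4.3]{AGV}, which lead there to the same bounds on $t$. The
closest argument we know is that of Ivanov and Tsiutsiurupa
\cite[Section 3]{IT} for ellipsoidal majorants of log-concave functions. They
bound the parameters through geometric estimates, pass to a limit, and compare
minimizers by interpolation.

Finally, \cite[Theorem 1.3]{AGV} describes the solution of Problem \ref{p2} by
touching conditions. The necessity part of that statement needs an amendment,
even for continuous log-concave functions (see Example \ref{ex:infinity}). Given
a majorant $\ell=t_2e^{-g_2}$ of $f$, let
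$$
\delta(y)=\frac{\log\ell(y)-\log f(y)}{1+|y|^d}\ge0,\qquad y\in S_f,
$$
and consider the sequences $(y_k)$ in $S_f$ with $\delta(y_k)\to0$. We call
$x\in\R^n$ a \emph{contact point} if $y_k\to x$ for one of them. We call a unit
vector $u$ a \emph{contact direction} if $|y_k|\to+\infty$ and $y_k/|y_k|\to u$
for one of them.

\begin{thm}\label{thm:touching}
Let $f:\R^n\to[0,1]$ satisfy $f(0)=1$. Let $(t_2,g_2)$ be feasible for Problem
\ref{p2}, with $g_2\in\operatorname{int}\F_d(\R^n)$, and let
$\ell=t_2e^{-g_2}$. Then (i) holds if and only if (ii) does.
\begin{enumerate}[(i)]
\item The pair $(t_2,g_2)$ solves Problem \ref{p2}, and no other pair does.
\item There are contact points $x_1,\dots,x_m$ and contact directions
$u_1,\dots,u_s$, with $s\ge0$ and $m+s\le h_d(n)+1$, and weights
$\lambda_i,\mu_j>0$, such that
$$
\int_{\R^n}\ell(x)\,dx=\sum_{i=1}^m\lambda_i,\qquad
\int_{\R^n}x^\alpha\ell(x)\,dx=\sum_{i=1}^m\lambda_ix_i^\alpha
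+\sum_{j=1}^s\mu_ju_j^\alpha
$$
for every monomial $x^\alpha$ of degree $d$.
\end{enumerate}
\end{thm}

The condition in \cite{AGV} is (ii) with $s=0$ and $f(x_i)=\ell(x_i)$, so its
sufficiency is contained in Theorem \ref{thm:touching}. Its necessity follows
when $f$ is upper semicontinuous and $|x|^{-d}\log f(x)\to-\infty$ as
$|x|\to+\infty$. Indeed, the first assumption gives $f=\ell$ at every contact
point, and the second, which holds if $S_f$ is bounded, rules out contact
directions.

Section \ref{sec:general} contains the proof of Theorem \ref{thm:general}, and
Section \ref{sec:logconcave} deduces Theorems \ref{thm:1} and \ref{thm:2} from
it. The remaining sections are not needed for these results. Section
\ref{sec:touching} deals with the touching conditions, and Section
\ref{sec:sets} recovers Lasserre's theorem, now also for unbounded sets.

\section{Log-polynomial majorants}\label{sec:general}

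If $g\in\HH_d(\R^n)$ takes a negative value, then it is negative on an open cone
and $\int e^{-g}=+\infty$. So in both problems we may restrict $g$ to the closed
convex cone $P$ of non-negative polynomials in $\HH_d(\R^n)$.

Put $p=1$ for Problem \ref{p1} and $p=d$ for Problem \ref{p2}, and write
$t=e^r$. A pair $(r,g)\in[0,+\infty)\times P$ is feasible when
\begin{equation}\label{eq:feasible}
g(x)^{p/d}-r\le\log(1/f(x))\qquad\text{for all }x\in S_f.
\end{equation}
Since $\{g^{p/d}\le s\}=s^{1/p}G_1(g)$ for $s>0$, Fubini's theorem shows that
the quantity to be minimized is
\begin{equation}\label{eq:W}
\begin{split}
W(r,g)=\int_{\R^n}e^{r-g(x)^{p/d}}dx
&=e^r\int_0^{+\infty}e^{-s}\,|\{g^{p/d}\le s\}|\,ds\\
&=e^r\,\Gamma(\tfrac np+1)\,|G_1(g)|\in(0,+\infty].
\end{split}
\end{equation}
In particular, $W(r,g)$ is finite exactly when $g\in\F_d(\R^n)$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
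Assume (a) and (b), and let $C$ be the set of feasible pairs in
$[0,n/p]\times P$.

\emph{It is enough to minimize over $C$.} Let $(r,g)$ be feasible, with
$W(r,g)<+\infty$ and $r>n/p$. For $\theta\in(0,1]$ the pair
$(\theta r,\theta^{d/p}g)$ is feasible too, because the left-hand side of
\eqref{eq:feasible} gets multiplied by $\theta$ and the right-hand side is
non-negative. By \eqref{eq:W},
$$
W(\theta r,\theta^{d/p}g)
=e^{\theta r}\theta^{-n/p}\,\Gamma(\tfrac np+1)\,|G_1(g)|.
$$
This has a strict minimum at $\theta=n/(pr)<1$, where the pair belongs to $C$.
Thus every solution lies in $C$, and $\inf_CW$ equals the infimum of the
problem, which is finite by (a).

\emph{The set $C$ is compact.} It is closed by \eqref{eq:feasible}. Fix a norm
on the finite-dimensional space $\HH_d(\R^n)$, and suppose that $(r_k,g_k)\in C$
and $\|g_k\|\to+\infty$. A subsequence of $g_k/\|g_k\|$ converges to some
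$h\in P$ with $\|h\|=1$. For each $x\in S_f$ the numbers $g_k(x)$ are bounded,
by \eqref{eq:feasible}, so $h(x)=0$. This contradicts (b).

\emph{The minimum is attained.} Convergence in $\HH_d(\R^n)$ implies pointwise
convergence, so $W$ is lower semicontinuous by Fatou's lemma. Hence it attains
its infimum on the compact set $C$.

\emph{The solution is unique if $p=d$.} Let $\ell_i=e^{r_i-g_i}$, $i=0,1$, be
two majorants with the least integral $I$. Then $\sqrt{\ell_0\ell_1}$ is a
majorant of the same form, and therefore
$$
\int_{\R^n}\big(\sqrt{\ell_0}-\sqrt{\ell_1}\big)^2
=2I-2\int_{\R^n}\sqrt{\ell_0\ell_1}\le0.
$$
So $\ell_0=\ell_1$. Evaluating at the origin gives $r_0=r_1$, and then
$g_0=g_1$.

Conversely, let $(r,g)$ be a solution. Then (a) holds by definition. If
$h\in P\setminus\{0\}$ vanished on $S_f$, the pair $(r,g+h)$ would satisfy
\eqref{eq:feasible} and have a strictly smaller integral. Hence (b) holds.
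\end{proof}

\section{The case of log-concave functions}\label{sec:logconcave}

In Theorems \ref{thm:1} and \ref{thm:2} the set $S_f$ is convex and has positive
volume. It therefore contains a ball, which gives (b). By Theorem
\ref{thm:general}, it only remains to exhibit one integrable majorant. A
multiple of the polynomial $|x|^d$ will do in both cases. In the first one, this
is the classical exponential decay of integrable log-concave functions.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Choose $r>0$ such that the convex set $K=\{f\ge e^{-r}\}$ has positive volume,
and hence contains a ball. The volume of the convex hull of this ball and a
point $x$ tends to infinity with $|x|$, while $|K|\le e^r\int f<+\infty$. So
$K\subset\{|x|<R\}$ for some $R>0$. For $|x|\ge R$, log-concavity and $f(0)=1$
give
$$
f(x)^{R/|x|}\le f(Rx/|x|)<e^{-r}.
$$
Using $f\le1$ for $|x|<R$, we obtain $f(x)\le e^{r-r|x|/R}$ on all of $\R^n$.
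Thus (a) holds with $t=e^r$ and $g(x)=(r/R)^d|x|^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $R>0$ with $\widehat H_1(f)\subset\{|x|\le R\}$. Whenever
$0<\lambda<f(x)$ we have $|x|^d\le R^d\log(1/\lambda)$, that is,
$\lambda\le e^{-|x|^d/R^d}$. Hence $f(x)\le e^{-|x|^d/R^d}$ on $\R^n$, and (a)
holds with $t=1$ and $g(x)=|x|^d/R^d$.
\end{proof}

\begin{rmk}
If $f$ is log-concave with $f(0)=1$ and $\int f=0$, then the convex set $S_f$
lies in a hyperplane $u^\perp$. The polynomial $\langle x,u\rangle^d$ violates
(b), so neither problem has a solution.
\end{rmk}

\begin{rmk}
If $S_f$ is bounded and has non-empty interior, then (a) and (b) hold for both
problems. Thus Problem \ref{p2} has a unique solution for the function in
\cite[Example 4.1]{AGV}. That example shows that $\widehat H_1(f)$ can be
unbounded with finite volume, a case which the method of \cite{AGV} leaves open.
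\end{rmk}

\section{Touching conditions}\label{sec:touching}

We use the separation argument that goes back to John \cite{J}, see also
\cite{B}. Dividing by $1+|x|^d$ in order to capture the constraints at infinity
is a form of the homogenization used in polynomial optimization, see for
instance \cite{HNY}.

\begin{proof}[Proof of Theorem \ref{thm:touching}]
Let $V$ be the space of polynomials $q=a+h$, with $a\in\R$ and
$h\in\HH_d(\R^n)$, and let $w(x)=1+|x|^d$, so that $w\in V$. The functionals
$E_y(q)=q(y)/w(y)$, $y\in\R^n$, form a bounded subset of the affine hyperplane
$A=\{z\in V^*:z(w)=1\}$, whose dimension is $h_d(n)$. The majorants competing in
Problem \ref{p2} are the functions $\ell e^q$, $q\in V$, such that
\begin{equation}\label{eq:slack}
\delta(y)+E_y(q)\ge0\qquad\text{for all }y\in S_f.
\end{equation}
Here the constraint $t\ge1$ is the case $y=0$. Consider the compact set
$$
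Z=\bigcap_{\eta>0}\overline{\{E_y:y\in S_f,\ \delta(y)\le\eta\}}\subset A,
$$
formed by the limits of sequences $(E_{y_k})$ with $\delta(y_k)\to0$. Along a
subsequence, either $y_k$ converges, or $|y_k|\to+\infty$ and $y_k/|y_k|$
converges. So $Z$ consists of the functionals $E_x$, with $x$ a contact point,
and the functionals $a+h\mapsto h(u)$, with $u$ a contact direction.

Let $q\in V$. Since $g_2$ is interior to $\F_d(\R^n)$, the function
$\ell e^{\varepsilon|q|}\le\ell e^{\varepsilon q}+\ell e^{-\varepsilon q}$ is
integrable for small $\varepsilon>0$. Hence $M(q)=\int q\ell$ defines an element
of $V^*$, and dominated convergence gives
\begin{equation}\label{eq:derivative}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\int_{\R^n}\ell e^{\varepsilon q}=M(q).
\end{equation}
Condition (ii) says that $M$ is a positive combination of at most $h_d(n)+1$
elements of $Z$. By Carath\'eodory's theorem in $A$, this is equivalent to
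$M/M(w)\in\operatorname{conv}Z$.

Assume (ii), and let $q\ne0$ satisfy \eqref{eq:slack}. Taking limits we get
$z(q)\ge0$ for all $z\in Z$, so $M(q)\ge0$. Therefore
$\int\ell e^q>\int\ell(1+q)\ge\int\ell$, which is (i).

Now assume that (i) holds and (ii) fails. Separate $M/M(w)$ strictly from the
compact convex set $\operatorname{conv}Z$ by an element of $V$. After
subtracting a multiple of $w$, we obtain $q\in V$ with
$$
M(q)<0\qquad\text{and}\qquad z(q)>0\quad\text{for all }z\in Z
$$
(if $Z$ is empty, take $q=-w$). By \eqref{eq:derivative},
$\int\ell e^{q/k}<\int\ell$ for all large $k$. By (i), $q/k$ must then violate
\eqref{eq:slack}, so there are $y_k\in S_f$ with
$$
0\le\delta(y_k)<-E_{y_k}(q)/k.
$$
As $(E_{y_k})$ is bounded, $\delta(y_k)\to0$. A limit point $z$ of $(E_{y_k})$
thus belongs to $Z$ and satisfies $z(q)\le0$, a contradiction.
\end{proof}

Contact directions cannot be left out of (ii), even when $t_2>1$ and $f$
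satisfies the hypotheses of Theorem \ref{thm:2}.

\begin{example}\label{ex:infinity}
Let $n=1$, $d=2$ and $f=e^{-v}$, where
$$
v(x)=\max\{\tfrac12x^2,\ x^2+|x|-\tfrac58\}.
$$
Then $f$ is continuous and log-concave, $f(0)=1$, and $\widehat H_1(f)$ is
bounded because $f(x)\le e^{-x^2/2}$. Since
$$
v(x)-(x^2-\tfrac18)=\max\{\tfrac18-\tfrac12x^2,\ |x|-\tfrac12\},
$$
the function $\ell(x)=e^{1/8-x^2}$ is a majorant of $f$ whose only contact
points are $\pm\frac12$.

Let $e^{r-cx^2}$ be any majorant with $c>0$. Letting $x\to+\infty$ gives
$c\le1$, and taking $x=\frac12$ gives $r\ge\frac c4-\frac18$. Its integral is
thus at least $\sqrt{\pi/c}\,e^{c/4-1/8}$, which is strictly decreasing for
$c\in(0,1]$ and equals $\int\ell$ at $c=1$. So the unique solution of Problem
\ref{p2} is $(e^{1/8},x^2)\in(1,+\infty)\times\operatorname{int}\F_2(\R)$.

With $s=0$, condition (ii) would force $\int x^2\ell=\frac14\int\ell$, whereas
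$\int x^2\ell=\frac12\int\ell$. The difference is carried by the contact
direction $u_1=1$, with weight $\mu_1=\frac14\int\ell$.
\end{example}

\section{Application: Lasserre's theorem for unbounded sets}\label{sec:sets}

Lasserre's theorem has not been used above, and it follows from Theorem
\ref{thm:general} without any compactness assumption. An extension to unbounded
sets was asked for in \cite[Section 4]{AGV}.

\begin{cor}
Let $K\subset\R^n$ have non-empty interior, and suppose that $K\subset G_1(g)$
for some $g\in\F_d(\R^n)$. Then exactly one such $g$ minimizes $|G_1(g)|$.
\end{cor}

\begin{proof}
Consider Problem \ref{p2} for the characteristic function of $K\cup\{0\}$. A
pair $(r,h)\in[0,+\infty)\times P$ is feasible when $h\le r$ on $K$. If $r=0$,
this forces $h=0$ and an infinite integral. If $r>0$, it means that $h=rg$ with
$K\subset G_1(g)$, and then \eqref{eq:W} reads
$$
W(r,rg)=e^rr^{-n/d}\,\Gamma(\tfrac nd+1)\,|G_1(g)|.
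$$
So $(r,rg)$ is a solution if and only if $r=n/d$ and $g$ minimizes $|G_1(g)|$.
The hypotheses give (a) and (b), and hence there is exactly one solution by
Theorem \ref{thm:general}.
\end{proof}

\end{document}
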